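# Loop space homology of finite groups of Lie type in non-defining characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levi and Seeliger computed the mod 2 loop space homology of $BG_2(q)^\wedge_2$ and $B\mathrm{Sol}(q)$. We describe the mod $p$ loop space homology, as an extension of Hopf algebras, for every simply connected finite Chevalley group at every non-defining prime $p$, and for all the exotic analogues. When the ambient $p$-compact group has polynomial mod $p$ cohomology of its classifying space, we determine the whole Hopf algebra, the Steenrod action and the integral homology. In the torsion-free case the answer is a Clifford algebra. We also determine the integral homology in most torsion cases, including $E_8$ at all its torsion primes.

## 1. Introduction

Fix a prime $p$ and put $k=\mathbb F_p$. Homology has coefficients in $k$ unless stated otherwise. Homology with $\mathbb Z_p$ coefficients means the homology of the $p$-completed chain complex.

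Let $X$ be a simply connected $p$-compact group with exponents $m_1,\dots,m_n$, and let $\sigma$ be a pointed self-map of $BX$. Let $BX^{h\sigma}$ be the space of paths from $\sigma(b)$ to $b$, for $b\in BX$. We study
$$\Gamma=\Omega(BX^{h\sigma}),\qquad\text{which lies in a fibration}\qquad \Omega X\to\Gamma\xrightarrow{\ \rho\ }X .$$
If $\sigma$ is the unstable Adams operation $\psi^q$, we write $BX(q)$ for $BX^{h\sigma}$. For Lie groups, $BX(q)$ is the $p$-completed classifying space of the finite Chevalley group over $\mathbb F_q$ [Fr]. For $X=DI(4)$ it is $B\mathrm{Sol}(q)$.

It suffices to treat $q\equiv1 \pmod p$. Indeed, let $q\in\mathbb Z_p^\times$ and let $\tau$ be an automorphism of finite order prime to $p$. Then $BX^{h\tau\psi^q}\simeq BY(q')$ for a simply connected $p$-compact group $Y$ and some $q'\equiv1\pmod p$ ([BM], [GL, Untwisting theorem]).

### Previous results

Levi [Le] computed the Pontryagin ring of $\Omega BG^\wedge_2$ for finite groups with dihedral, semidihedral or quaternion Sylow subgroups. Benson [Be] studied the $A_\infty$ structures in those cases, and Benson and Greenlees [BG] treated cyclic Sylow subgroups. Levi and Seeliger [LS] computed the Hopf algebra $H_*\Gamma$, its Steenrod action and its Bockstein spectral sequence for $X=G_2$ and $X=DI(4)$ at $p=2$.

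For general $X$, the fibration above gives an upper bound for $H_*\Gamma$, and hence polynomial growth. Work on Tezuka's question [KiK, Kj, GL] compares the cohomology of $BX(q)$ with that of the free loop space of $BX$, but does not determine $H_*\Gamma$. I know of no earlier general calculation of $H_*\Gamma$, even additively.

### New results

Put $A=H_*(\Omega X)$ and $\hat A=H_*(\Omega X;\mathbb Z_p)$. These are bicommutative Hopf algebras. We write $*$ for convolution, $S$ for the antipode, $Q$ for indecomposables and $s$ for the homology suspension. A bar denotes an augmentation ideal. For $m\in\mathbb Z_p$, let
$$[m]=\sum_j\binom mj(\mathrm{id}-\varepsilon)^{*j}$$
be the $m$-th convolution power of the identity. Define
$$\phi=\sigma_* * S\colon A\to A,\qquad B=\phi(A),\qquad C=A/\bar BA .$$

**Theorem A.** *Let $X$ be any simply connected $p$-compact group, and let $\sigma=\psi^q$ with $q\equiv1\pmod p$. Then $\phi=[q-1]$, and $B$ is a polynomial algebra, say on generators of degrees $f_1,\dots,f_r$. Moreover:*

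1. *There is a short exact sequence of Hopf algebras over the Steenrod algebra*
$$k\to C\to H_*\Gamma\to \operatorname{im}\rho_*\to k .$$
*Conjugation on $C$ is induced by the adjoint action of $H_*X$ on $A$.*
2. *The Poincaré series of $\Gamma$ is*
$$P_\Gamma(t)=\frac{P_X(t)}{\prod_i(1-t^{2m_i})}\ \prod_{j=1}^r\frac{1-t^{f_j}}{1+t^{f_j+1}} .$$
3. *The map $\rho_*$ is injective on primitives of odd degree. For each $a\in\ker\phi$ there is a unique odd primitive $x_a$ with $\rho_*x_a=sa$.*

*Statements 1–3 also hold for any other $\sigma$ for which $B$ has no nonzero nilpotents.*

In particular, the Serre spectral sequence of $\rho$ collapses exactly when $[q-1]$ is trivial on $A$. This happens in the two cases of [LS], but not in general.

Call $X$ *torsion-free* if $H_*(X;\mathbb Z_p)$ is torsion-free. Then $\hat A=\mathbb Z_p[a_1,\dots,a_n]$ and $H^*BX=k[y_1,\dots,y_n]$. Let $\mathcal H$ be the completed $X$-equivariant homology of $\Omega X$, defined in §4. It is a Hopf algebra over $H^*BX$ with $\mathcal H/(y_1,\dots,y_n)=A$.

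**Theorem B.** *Let $X$ be torsion-free.*

1. *For every $\sigma$, the complex $C_*(\Gamma;\mathbb Z_p)$ is quasi-isomorphic to the Koszul complex over $\hat A$ on the elements $\sigma_*a_i-a_i$.*
2. *Let $\sigma=\psi^q$ with $q\equiv 1\pmod p$. For $a\in\ker\phi$, choose a lift $\tilde a\in\mathcal H$ and write $[q-1]\tilde a=\sum y_i\tilde c_i$. Let $c_i(a)$ be the image of $\tilde c_i$ in $C$. Then*
$$x_{a'}x_a+x_ax_{a'}=\pm\sum_i\langle y_i,s^2a'\rangle\,c_i(a),\tag{1}$$
*where the sign depends only on orientation conventions. If $p=2$, then $x_a^2=0$ for homogeneous $a$.*

   *As $a$ runs over representatives of a homogeneous basis of $\ker(QA\to QB)$, these relations present $H_*\Gamma$ over its central subalgebra $C$. The Steenrod action is given by $P^i_*x_a=x_{P^i_*a}$ and $\beta x_a=\pm\phi(\hat a)/p$. Here $\hat a\in\hat A$ lifts $a$, and $P^i=Sq^{2i}$ if $p=2$.*

**Corollary.** *Let $q\equiv1\pmod p$ be a prime power, and let $N$ be the $p$-part of $q-1$. Then $H_*(\Omega BSL_n(q)^\wedge_p)$ is generated by central classes $b_i$ of degree $2i$ $(0<i<n)$ and primitives $x_j$ of degree $2j+1$ $(0<j<n,\ N\nmid j)$. The relations are*
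$$b_i^N=0\ \ (iN<n),\qquad x_ix_j+x_jx_i=\begin{cases}b_{(i+j+1)/N}^{\,N}&\text{if }N\mid i+j+1,\\0&\text{otherwise,}\end{cases}$$
*together with $x_j^2=0$ if $p=2$. The coproduct of $b_i$ is $\sum b_j\otimes b_{i-j}$, where $b_0=1$.*

For $(n,N)=(2,3)$ this gives the exceptional relation $\xi^2+\tau^3=0$ of [BG]. For $(n,N)=(3,2)$ it gives Levi's algebra $\Lambda(b_1,x_1)\otimes k[b_2]$.

For groups with torsion, consider the following list.

> $(\dagger)$ At $p=2$: $G_2,F_4,E_7,E_8,DI(4)$, and $\mathrm{Spin}(l)$ with $l\ge7$, $l\not\equiv2\pmod 4$. At $p=3$: $F_4,E_6,E_8$. At $p=5$: $E_8$.

**Theorem C.** *Let $X$ be in $(\dagger)$ and let $\sigma=\psi^q$ with $q\equiv1\pmod p$. Let $\pi_i\in\hat A_{2m_i}$ be the primitives of Lemma 2.2. Put $\epsilon_i=1$ if $s\pi_i=0$ in $H_*(X;k)$, and $\epsilon_i=0$ otherwise. Let*
$$\mathcal K=\hat A\otimes\Lambda(\xi_1,\dots,\xi_n),\qquad d\xi_i=p^{-\epsilon_i}(q^{m_i+1}-1)\,\pi_i .$$
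*There is a chain map $\mathcal K\to C_*(\Gamma;\mathbb Z_p)$ which is injective on mod $p$ homology and is an isomorphism of Bockstein spectral sequences from the second page on. Additively,*
$$H_*(\Gamma;\mathbb Z_p)\cong H_*(\mathcal K)\oplus\bigl(A\otimes \operatorname{Tors}H_*(X;\mathbb Z_p)\bigr).$$

**Theorem D.** *Let $\sigma=\psi^q$, and let $\mathcal LX$ be the free loop group of $X$. In each of the following cases, $H_*\Gamma\cong H_*(\mathcal LX)=A\rtimes H_*X$ as Hopf algebras over the Steenrod algebra.*

1. *$X$ is arbitrary, $[p^e]$ is trivial on $A$ for some $e\geq1$, and $q\equiv1\pmod{p^{2e}}$. If $p^e=2$, we require $q\equiv 1\pmod 8$.*
2. *$X$ is in $(\dagger)$, and $q\equiv1\pmod{p^2}$ for odd $p$, or $q\equiv\pm1\pmod 8$ for $p=2$.*
3. *$p=2$, $q$ is any 2-adic unit, and $X$ is $G_2$, $\mathrm{Spin}(7)$, $\mathrm{Spin}(8)$, $\mathrm{Spin}(9)$, $F_4$ or $DI(4)$.*

The adjoint action for $G_2$ and $DI(4)$ is computed in [KK2]. So Theorems C and D(3) contain the two main theorems of [LS], with one entry in each Bockstein table corrected (Remark 5.2).

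Two things remain open. For groups with torsion outside Theorem D, such as $E_8(q)$ at $p=2$ with $q\equiv\pm3\pmod 8$, we do not determine the class of the extension in Theorem A. We also do not compute the integral homology in the three cases listed in (F1) below.

## 2. Preliminaries

We use the structure theory of connected Hopf algebras [MM] and the following known facts.

**(F1)** $X$ is a product of simple factors. A simple factor with torsion is in $(\dagger)$, or is $\mathrm{Spin}(4l+2)$ at $p=2$, $E_6$ at $p=2$, or $E_7$ at $p=3$. This follows from the classification [AGMV, AG] and the list of torsion primes.

**(F2)** $\hat A$ is a finitely generated algebra, free over $\mathbb Z_p$ and concentrated in even degrees. See [Bo] for Lie groups and [LS, §3] for $DI(4)$. Rationally it is polynomial on primitives of degrees $2m_i$, on which $\psi^q$ acts by $q^{m_i+1}$. If $X$ is torsion-free, then $\hat A$ is polynomial, $H_*X=\Lambda(sQA)$, and $s^2$ identifies $QA$ with the dual of $QH^*BX$.

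**(F3)** In the three cases of (F1) outside $(\dagger)$, the algebra $A$ is a tensor product of a polynomial algebra and algebras $k[a]/(a^p)$ [Bo, KK1, HH].

**(F4)** The torsion of $H_*(X;\mathbb Z_p)$ is killed by $p$ [Cl]. For $DI(4)$ this is immediate from the action of $Sq^1$.

**Lemma 2.1.** *The map $\psi^q$ acts on $\hat A_{2m}$ as $q^m[q]$. Hence $\phi=[q-1]$ on $A$ when $q\equiv1\pmod p$.*

*Proof.* Both maps are ring homomorphisms, and they agree on the rational primitives. ∎

**Lemma 2.2.** *Let $X$ be in $(\dagger)$. There are primitives $\pi_i\in\hat A_{2m_i}$ such that $\hat A=\bigotimes_i\hat A_i$, where $\hat A_i=\hat A\cap\mathbb Q_p[\pi_i]$. Each factor has the form*
$$\hat A_i=\mathbb Z_p[w_0,\dots,w_l]/(w_c^{h_c}-pw_{c+1}:c<l),\qquad w_0=\pi_i,$$
*where the $h_c>1$ are powers of $p$. The primitives of $A$ lie in degrees $2m_ip^j$, and $[p]$ is trivial on $A$.*

*Proof.* Throughout $(\dagger)$ the exponents are prime to $p$. They are distinct except for $\mathrm{Spin}(4l)$, which we treat last.

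Let $\pi_i$ generate the primitives of degree $2m_i$. Then $\hat A_i$ is an additive direct summand of $\hat A$ and a sub-Hopf algebra. Its reduction $A_i\subset A$ has Poincaré series $1/(1-t^{2m_i})$.

By Borel's theorem, $A_i$ has generators $w_0,\dots,w_l$ with $w_c^{h_c}=0$ and $|w_{c+1}|=h_c|w_c|$ for $c<l$. The list is finite because the nilradical of $A$ is nilpotent. The same degree argument for the dual of $A_i$ shows that the primitives of $A_i$ lie in degrees $2m_ip^j$.

These sets of degrees are disjoint for different $i$. So $\bigotimes A_i\to A$ is injective on primitives, hence injective. It is then bijective, by comparison of Poincaré series.

Lift $w_c$ to a rational multiple of $\pi_i^{p^a}$, and put $h=h_c$. The coproduct of $w_c^h$ contains the basis element $w_c^{h/p}\otimes w_c^{h-h/p}$ with coefficient $\binom{p^ah}{p^ah/p}$, which has valuation 1. So $w_c^h$ is divisible by $p$ exactly once, which gives the presentation. Since $[p]$ multiplies $\pi_i^j$ by $p^j$, it is trivial mod $p$.

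For $\mathrm{Spin}(4l)$, the fibration over $S^{4l-1}$ gives $\hat A=\hat A'\otimes\mathbb Z_2[b]$, where $\hat A'$ belongs to $\mathrm{Spin}(4l-1)$ and $|b|=4l-2$. Let $D$ be the derivation which is multiplication by $m$ in degree $2m$. Then $(S*D)b$ is primitive and congruent to $(2l-1)b$ modulo decomposables. Take it as the remaining $\pi_i$. ∎

It follows that **$B$ is polynomial whenever $\sigma=\psi^q$ with $q\equiv1\pmod p$.** By Borel's theorem it suffices to show that $B$ is reduced, and we may assume that $X$ is simple. If $X$ is torsion-free, then $A$ itself is reduced. If $X$ is in $(\dagger)$, then $B=k$. In the other cases, $B\subset[p]A$ consists of $p$-th powers, since $[p]$ is the composite of Verschiebung and Frobenius. Now (F3) applies.

### A model for $\Gamma$

Represent $X$ by a topological group $G$ and $\sigma$ by an endomorphism of $G$. Then $\Gamma$ is the group of paths $\omega$ in $G$ with $\omega(0)=\sigma\omega(1)$, under pointwise multiplication, and $\rho(\omega)=\omega(1)$.

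The subgroup $\Omega G$ is normal. Shrinking $\omega$ to its endpoint deforms conjugation by $\omega$ on $\Omega G$ to conjugation by $\rho(\omega)$. Thus, for $w\in H_*\Gamma$ with $\Delta w=\sum w'\otimes w''$ and for $a\in A$,
$$w\,a=\sum \mathrm{Ad}(\rho_*w')(a)\,w''.\tag{2}$$

Let $PG$ be the group of paths starting at 1, and put $\tilde\Gamma=\Gamma\times_GPG$. Concatenation of paths gives a homomorphism
$$\tilde\Gamma\to\Omega G,\qquad(\omega,\alpha)\mapsto\sigma\alpha\cdot\omega\cdot\bar\alpha,$$
which is a homotopy equivalence. Its restriction to the kernel $\Omega G$ of $\tilde\Gamma\to\Gamma$ induces $\phi$, and we denote it by $\phi$ too.

We obtain a fibration sequence $\Omega G\xrightarrow{\phi}\Omega G\to\Gamma$. This gives a map $\mathrm{Cone}(\phi)\to\Gamma$ covering the evaluation $\Sigma\Omega G\to G$.

## 3. Proof of Theorem A

The iterated fibre products of $\tilde\Gamma$ over $\Gamma$ form a simplicial topological group with realization weakly equivalent to $\Gamma$. In simplicial degree $j$, the kernel of the projection to the last copy of the contractible group $PG$ is the product group $(\Omega G)^{j+1}$. So the homology of this simplicial group is the bar construction, with its usual product and coproduct.

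The same applies to $PG\to G$. Hence $\rho$ induces a map between the following spectral sequences of Hopf algebras:
$$E^2(\Gamma)=\operatorname{Tor}^A(k,A_\phi)\Rightarrow H_*\Gamma,\qquad E^2(X)=\operatorname{Tor}^A(k,k)\Rightarrow H_*X .$$
Here $A_\phi$ is $A$ with $A$ acting through $\phi$.

The next lemma is a standard argument with differential Hopf algebras, going back to Browder; compare [Cl, Ka].

**Lemma 3.1.** *In $E^r(X)$, for $2\le r\le\infty$, the primitives and the indecomposables of odd total degree lie in filtration 1. In particular, every odd primitive of $H_*X$ is a suspension.*

*Proof.* We use the dual spectral sequence. Write $A$ as a tensor product of monogenic algebras. Then $E_2=\operatorname{Ext}_A(k,k)$ is generated by two kinds of primitives:

- odd classes $v_\alpha$ in filtration 1, one for each generator of $A$;
- even classes $\zeta_\nu$ in filtration 2, one for each truncation.

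It is free over $k[\zeta_\nu]$ on the square-free monomials in the $v_\alpha$. Each $v_\alpha^2$ is a linear form in the $\zeta_\nu$, and is zero if $p$ is odd.

We claim that, after linear changes of generators, $E_r$ has the same form with some $v_\alpha$ omitted and some relations $\zeta_\nu^{p^{j_\nu}}=0$ imposed, where $2p^{j_\nu}\le r$.

Assume this for $r$. The primitives of $E_r$ are spanned by the $v_\alpha$ and the powers $\zeta_\nu^{p^j}$. Since $d_r$ preserves primitives, it kills the $\zeta_\nu$. It can be nonzero only when $r+1=2p^j$. In that case it sends each $v_\alpha$ to the $p^j$-th power of a linear form in the untruncated $\zeta_\nu$.

After a change of bases, $d_r$ sends some of the $v_\alpha$ to distinct powers $\zeta_\nu^{p^j}$ and kills the others. These powers form a regular sequence. Taking Koszul homology proves the claim for $r+1$. The lemma follows by duality. ∎

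Now assume only that $B$ is polynomial, and let $K$ be the Hopf kernel of $\phi$. An algebra section of $A\to B$ gives an algebra isomorphism $A\cong K\otimes B$. Also $A$ is free over its sub-Hopf algebra $B$. With $T^2=\operatorname{Tor}^K(k,k)$ and $\Lambda=\Lambda(sQB)$, the Künneth formula gives the case $r=2$ of
$$E^r(\Gamma)=C\otimes T^r,\qquad E^r(X)=T^r\otimes\Lambda .\tag{3}$$
The first is a decomposition of Hopf algebras, since $K\subset A$ is a Hopf map. The second is a decomposition of algebras. The factor $C$ is the filtration zero part, and $\rho$ identifies the two copies of $T^r$.

Assume (3) for some $r\ge2$. Let $\mathrm{pr}\colon E^r(\Gamma)\to C$ be the projection. The composite $\mathrm{pr}\circ d^r$ is a derivation, and it vanishes on even elements because $C$ is even.

The algebra $T^r$ is a retract of $E^r(X)$. By Lemma 3.1 its odd generators lie in filtration 1, so they are cycles. Hence $\mathrm{pr}\circ d^r=0$.

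Thus $\mathrm{pr}$ is a map of differential Hopf algebras, and its Hopf kernel $T^r$ is closed under $d^r$. Both $C$ and $\Lambda$ consist of cycles. So (3) holds for $r+1$ with $T^{r+1}=H(T^r)$, and therefore for $r=\infty$.

In particular $C$ embeds in $H_*\Gamma$. It is normal by (2). The quotient $H_*\Gamma/\!/C$ has the Poincaré series of $T^\infty$. The map $\rho_*$ factors through this quotient, and its associated graded map is injective on $T^\infty$. So $H_*\Gamma/\!/C\to H_*X$ is injective. This proves statement 1. Statement 2 follows from (3) and $P_C=P_A/P_B$.

A primitive in the kernel of $\rho_*$ lies in $C$, so it is even. For $a\in\ker\phi$, there is a unique class in $H_{|a|+1}\mathrm{Cone}(\phi)$ which maps to the suspension of $a$. Let $x_a$ be its image in $H_*\Gamma$. Then $\rho_*x_a=sa$, and $x_a$ is represented in filtration 1 by the bar cycle $[a]1$.

We have $\ker\phi=A\bar K$, and $[a]1$ is a boundary for $a\in\bar A\bar K$. So the class of $[a]1$ lies in $\operatorname{Tor}^K_1(k,k)$, and is primitive. Therefore the reduced coproduct of $x_a$ has filtration 0. It also has odd degree, so it vanishes. This proves statement 3. ∎

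## 4. Torsion-free groups

### Proof of Theorem B(1)

The complex $\mathcal A=C_*(\Omega^2BX;\mathbb Z_p)$ is an $E_2$-algebra, and $\sigma$ induces an $E_2$-endomorphism of it. Let $P=\mathbb Z_p[a_1,\dots,a_n]$ with zero differential. We first show that $P\simeq\mathcal A$ as $E_2$-algebras, by the even-cell argument familiar from work of Lurie and Hahn–Wilson.

Let $F$ be the free $E_2$-algebra on the $a_i$. Derived $E_2$-indecomposables are computed by the reduced double bar construction, shifted down by 2 [GKR]. For $P$, the homology of the double bar construction is a divided power algebra on classes of degrees $|a_i|+2$. For $F$, its reduced homology is spanned by those classes. So the relative indecomposables of $F\to P$ have free homology, concentrated in even degrees.

By the relative Hurewicz theorem [GKR], the lowest relative homology of a map of connected $E_2$-algebras agrees with that of its indecomposables. Killing this group by cells and repeating, we build $P$ from $F$ with cells of even dimension. Since $\mathcal A$ has no odd homology, the evident map $F\to\mathcal A$ extends over $P$. The extension is an equivalence. Transport $\sigma$ to an $E_2$-endomorphism $\sigma'$ of $P$.

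The space $\Gamma$ is the homotopy pullback of the diagonal and $(\sigma,1)\colon X\to X\times X$. Its chains are therefore the twisted Hochschild complex of $\mathcal A$. All homology is of finite type, so completion does not affect the tensor products. Thus
$$C_*(\Gamma;\mathbb Z_p)\simeq P\otimes^L_{P\otimes P}P ,$$
where $P\otimes P$ acts on the first factor by the multiplication $\mu$, and on the second through $g=\mu(\sigma'\otimes1)$.

Since $P$ is strictly commutative, $g$ is an $E_2$-map. So extension of scalars along $g$ is monoidal. The first factor $P$ is the tensor product over $P\otimes P$ of the cones of the elements $a_i\otimes1-1\otimes a_i$. Its extension of scalars is thus the tensor product over $P$ of the cones of $\sigma_*a_i-a_i$. This is the Koszul complex. ∎

### Equivariant homology

Let $\mathcal M$ be the local system of chain complexes $b\mapsto C_*(\Omega^2_bBX)$ on $BX$. Define $\mathcal H$ as the homology of its complex of derived sections. Define $\hat{\mathcal H}$ in the same way over $\mathbb Z_p$. For Lie groups this is a completion of the equivariant homology studied in [YZ].

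The skeletal spectral sequence collapses for parity reasons. So $\mathcal H$ is a complete, topologically free $H^*BX$-module with $\mathcal H/(y_i)=A$, and $\mathcal H=\hat{\mathcal H}/p$. The fibrewise product and diagonal make it a complete Hopf algebra over $H^*BX$.

The equivalence $\sigma=\psi^q$ induces $\mathcal M\simeq\sigma^*\mathcal M$. Transport of sections gives an automorphism $\sigma_\#$ of $\hat{\mathcal H}$ and of $\mathcal H$.

**Lemma 4.1.** *On $\hat{\mathcal H}_{2m}$ we have $\sigma_\#=q^m[q]$.*

*Proof.* Integral polynomial generators of $H^*(BX;\mathbb Z_p)$ give a rational equivalence from $BX$ to the abelian group $\mathbf K=\prod K(\mathbb Z_p,2m_i+2)$. Up to homotopy, it intertwines $\sigma$ with the homomorphism $\prod q^{m_i+1}$.

Translation trivializes the system of double loop spaces of $\mathbf K$, compatibly with this homomorphism and with the power maps. We obtain a map
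$$\hat{\mathcal H}_{2m}\to\prod_jH^{2j}(BX;\mathbb Z_p)\otimes \hat A_{2m+2j}\otimes\mathbb Q$$
which commutes with $\sigma_\#$ and $[q]$. It is injective, because it is injective on the quotients of the skeletal filtration. On the $j$-th factor, $\sigma_\#$ acts as $(\sigma^*)^{-1}\otimes\sigma_*$. By Lemma 2.1 this is $q^{-j}q^{m+j}[q]$. ∎

### Proof of Theorem B(2)

Here $K$ is polynomial, so $T^\infty=\Lambda(sQK)$, and $QK=\ker(QA\to QB)$. By (3), $H_*\Gamma$ is free over $C$ on the ordered square-free monomials in the chosen $x_a$. Odd classes act trivially on $A$ by parity, so (2) shows that $C$ is central. The stated relations will therefore give a presentation, once we prove that they hold. The Steenrod formulas hold in $\mathrm{Cone}(\phi)$, and hence in $\Gamma$.

*The commutators.* Put $Z=BX^{h\sigma}$, with projection $\pi\colon Z\to BX$. The construction of $\mathrm{Cone}(\phi)\to\Omega Z$ is natural in the base point $z\in Z$. It thus gives an endomorphism $\Phi$ of $\pi^*\mathcal M$ and a map of local systems from $\mathrm{Cone}(\Phi)$ to $z\mapsto \tilde C_*(\Omega_zZ)$. The monodromy of the last system is conjugation.

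The map $\Phi$ is the convolution of the inverse with the composite
$$\pi^*\mathcal M\to\pi^*\sigma^*\mathcal M\simeq\pi^*\mathcal M .$$
This composite sends $\pi^*h$ to $\pi^*\sigma_\#h$ for $h\in\mathcal H$. By Lemma 4.1,
$$\Phi(\pi^*\tilde a)=\pi^*([q-1]\tilde a)=\sum_i\pi^*y_i\cdot\pi^*\tilde c_i .\tag{4}$$

Restrict to $\Sigma\Gamma\to Z$. For a local system on $\Sigma\Gamma$ with fibre $M$, the sections vanishing at the base point form the complex $\operatorname{Hom}(\Sigma\tilde C_*\Gamma,M)$. The connecting map from $H_*M$ to the homology of this complex is adjoint to the monodromy action.

Represent $\pi^*\tilde a$ by a cycle $\alpha$. At the base point, $\Phi\alpha$ is the boundary of some chain. Extend that chain to a section $\theta$. With the appropriate sign, $(\theta,\alpha)$ is a section of $\mathrm{Cone}(\Phi)$ whose value at the base point is the cycle defining $x_a$. Its boundary is the relative cycle $\Phi\alpha-d\theta$.

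The class of this relative cycle lifts (4). Such a lift is unique, because $A$ has no odd part. It is therefore the homomorphism
$$w\mapsto\sum_i\langle \pi^*y_i,sw\rangle\,\tilde c_i|_{*}\qquad(w\in\tilde H_*\Gamma).$$
So conjugation by $w$ sends $x_a$ to $\pm\sum_i\langle y_i,s\rho_*w\rangle c_i(a)$. For the odd primitive $w=x_{a'}$, conjugation is the graded commutator and $\rho_*w=sa'$. This proves (1).

*The squares at $p=2$.* The class $x_a^2$ is an even primitive, so it lies in $C$. Its degree is $2$ modulo $4$. Decomposable primitives of $C$ are squares, whose degrees are divisible by 4. So if $x_a^2\neq0$, it is the image of an indecomposable $c\in A$. Choose $y\in H^*BX$ with $\langle y,s^2c\rangle\ne0$.

Since $\sigma^*y=y$, the class $y$ induces a map
$$Z\to\mathcal LK(k,|y|)\to K(k,|y|-1).$$
Looping gives a primitive class in $H^*\Gamma$ whose value on $c$ is nonzero. But a primitive cohomology class vanishes on products. This contradiction shows that $x_a^2=0$. ∎

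### Proof of the Corollary

Let $X=SU(n)$ and $R=H^*BX$. Then
$$H^*_X(\mathbb{CP}^{n-1})=R[t]/(\chi(t)),\qquad \chi(t)=t^n+\sum_{l=2}^ny_lt^{n-l},$$
where the $y_l$ are the Chern classes up to sign.

Bott's map $\mathbb{CP}^{n-1}\to\Omega U(n)$ sends a line to the loop of rotations of that line. It is equivariant. So it defines an element $u=\sum_{i<n}e_it^i$, with coefficients $e_i$ in the equivariant homology of $\Omega U(n)$. Composing with a power map shows that $[m]u=u^m$ modulo $\chi$.

The element $e_0$ is invertible. The elements $b_i=e_i/e_0\in\mathcal H$ lift the usual polynomial generators of $A$, so $\mathcal H$ is the completed polynomial ring on them over $R$. Put $b(t)=\sum_{i<n}b_it^i$. Then $[m]b_j$ is the ratio of the coefficients of $t^j$ and $t^0$ in the remainder of $b(t)^m$ modulo $\chi$.

Write $q-1=\kappa N$ and $b(t)^{q-1}=\sum g_mt^m$ in $A[t]$. Then $g_m=0$ unless $N\mid m$, and $g_{iN}=([\kappa]b_i)^N$ for $i<n$. Hence
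$$B=k[b_i^N:iN<n],\qquad \ker\phi=(b_j:N\nmid j).$$

Now compute over $C\otimes R/\bar R^2$. There $g_m=0$ for $0<m<n$. For $m\ge n$ we have $t^m\equiv-\sum_ly_lt^{m-l}$, summed over those $l$ with $m-l<n$. Therefore
$$[q-1]b_j=-\sum_l y_l\,g_{j+l}.$$

It remains to compute the pairing in (1). Bott's map clutches the bundle $(L\otimes H)\oplus L^\perp$ over $\mathbb{CP}^{n-1}\times S^2$, where $H$ is the Hopf bundle. With $h=c_1(H)$, its characteristic polynomial is $T^n(T-t-h)/(T-t)$. So $y_l$ pulls back to $-ht^{l-1}$, and $\langle y_l,s^2b_i\rangle=\pm\delta_{l,i+1}$ with a constant sign.

Put $x_j=x_{b_j}$. Then (1) reads $x_ix_j+x_jx_i=\pm g_{i+j+1}$. For $iN<2n$ the element $b_i^N$ is primitive in $C$. So replacing every $b_i$ by $[\pm\kappa]b_i$ gives the stated presentation. ∎

## 5. Proof of Theorem C

Let $X$ be in $(\dagger)$.

**Lemma 5.1.** *If $\epsilon_i=1$, then $p$ divides $m_i+1$. The ring $H_*(X;\mathbb Z_p)/\mathrm{torsion}$ is the exterior algebra on the classes $\chi_i=p^{-\epsilon_i}s\pi_i$.*

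*Proof.* Index the relations $w_c^{h_c}=pw_{c+1}$ of Lemma 2.2 by $\nu$, and put $u_\nu=sw_{c+1}$. Tate's resolution [Ta] computes $\operatorname{Tor}^{\hat A}(\mathbb Z_p,\mathbb Z_p)$. The resulting complex is exterior on the $s\pi_i$ and $u_\nu$, with divided power generators $z_\nu$ satisfying $dz_\nu=pu_\nu$. Its reduction mod $p$ is $E^2(X)$. The algebraic Bockstein on $E^2(X)$ therefore sends $\gamma_j(z_\nu)$ to $u_\nu\gamma_{j-1}(z_\nu)$.

The classes $\zeta_\nu$ of Lemma 3.1 are dual to the $z_\nu$, and they have distinct degrees. Since $H_*X$ is finite, each $\zeta_\nu$ is truncated by a differential $dv=\zeta_\nu^{p^{j_\nu}}$ with $j_\nu\geq1$.

If $|v|=2m+1$, this forces $p\mid m+1$. So $p\nmid m$, and $v$ is dual to some $s\pi_{i(\nu)}$. For $\mathrm{Spin}(4l)$ the repeated exponent causes no ambiguity, because the class pulled back from $S^{4l-1}$ is a permanent cycle.

Dually, $\gamma_{p^{j_\nu}}(z_\nu)$ hits a unit multiple of $s\pi_{i(\nu)}$. The indices $i(\nu)$ are exactly those with $\epsilon_i=1$. The top class of $E^\infty(X)$ is
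$$\prod_{\epsilon_i=0}s\pi_i\ \cdot\ \prod_\nu u_\nu\gamma_{p^{j_\nu}-1}(z_\nu).\tag{5}$$

Since $\hat A$ is free, homological perturbation replaces the filtered chains of $X$ by the bar complex of $\hat A$ with a modified differential. This differential is the bar differential plus terms which lower filtration further.

The differential on $\gamma_{p^{j_\nu}}(z_\nu)$ gives a chain $g$, whose leading term represents this class mod $p$, such that
$$dg=\lambda[\pi_{i(\nu)}]+pw$$
for a unit $\lambda$. Then $w$ is a cycle. Its leading term mod $p$ represents the algebraic Bockstein $u_\nu\gamma_{p^{j_\nu}-1}(z_\nu)$. Modulo torsion, $w$ is a unit multiple of $\chi_{i(\nu)}$.

By (5), the product of all the $\chi_i$ generates the top homology. So the ring map $\Lambda(\chi_i)\to H_*(X;\mathbb Z_p)/\mathrm{torsion}$ is nonzero on the socle mod $p$, and hence injective mod $p$. The ranks agree, so it is an isomorphism. ∎

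Put $\lambda_i=p^{-\epsilon_i}(q^{m_i+1}-1)$. By Lemma 5.1, $p$ divides $\lambda_i$.

The cone on $\pi_i$ defines a class in $H_{2m_i+1}(\Gamma,\Omega G;\mathbb Z_p)$. Up to sign, it has boundary $\phi(\pi_i)=(q^{m_i+1}-1)\pi_i$ and projects to $s\pi_i$. Its reduction mod $p$ is the image of $x_{\pi_i}$.

If $\epsilon_i=1$, then $x_{\pi_i}=0$ by Theorem A(3), so the relative class is divisible by $p$. In either case we obtain a chain $\eta_i$ on $\Gamma$ with two properties:

- $d\eta_i=\lambda_ic_1$, where $c_1$ is a cycle on $\Omega G$ representing $\pi_i$;
- $\eta_i$ projects to $\pm\chi_i$ modulo torsion.

Let $e_0=1,e_1=\pi_i,e_2,\dots$ be a homogeneous basis of $\hat A_i$, represented by cycles $c_j$ on $\Omega G$. Write $e_j\pi_i=\mu_je_{j+1}$ and $c_jc_1-\mu_jc_{j+1}=d\theta_j$. Then
$$e_j\mapsto c_j,\qquad e_j\xi_i\mapsto c_j\eta_i-\lambda_i\theta_j$$
defines a chain map $\hat A_i\otimes\Lambda(\xi_i)\to C_*(\Gamma;\mathbb Z_p)$. Multiplying these maps in a fixed order gives a chain map $\mathcal K\to C_*(\Gamma;\mathbb Z_p)$.

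Here $B=k$. So Theorem A shows that $H_*\Gamma$ is free over $A$, with quotient $H_*X$. Filter it by the ideals $A_{\ge d}H_*\Gamma$. They are two-sided by (2), and they are preserved by $\beta$. The associated graded algebra is $A\otimes H_*X$, with differential $1\otimes\beta$.

Filter $\mathcal K/p$ in the same way. The Bockstein vanishes on its associated graded. Our map induces
$$A\otimes\Lambda(\xi_i)\to A\otimes H_*X .$$
This map is the identity on $A$, and sends monomials in the $\xi_i$ to representatives of the corresponding monomials in the $\pm\chi_i$. By (F4) and Lemma 5.1, these form a basis for the $\beta$-homology of $H_*X$.

So $H_*(\mathcal K/p)\to H_*\Gamma$ is injective and induces an isomorphism on $\beta$-homology, hence on all later Bockstein pages. It follows that $H_*(\Gamma;\mathbb Z_p)$ and $H_*\mathcal K$ differ only by summands $\mathbb Z/p$. These have Poincaré series
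$$P_A\cdot\frac{P_X-\prod_i(1+t^{2m_i+1})}{1+t},$$
which is the series of $A\otimes\operatorname{Tors}H_*(X;\mathbb Z_p)$. ∎

**Remark 5.2.** Put $r_i=v_p(\lambda_i)$. In the notation of Lemma 2.2, the Bocksteins of $\mathcal K$ are, up to units,
$$\beta^{r_i+c}\bigl(w_0^{h_0-1}\cdots w_{c-1}^{h_{c-1}-1}\xi_i\bigr)=w_c\qquad(0\le c\le l).$$
For $G_2$ and $DI(4)$ this agrees with the tables in the arXiv version of [LS], except for one entry in each.

The groups $H_{11}G_2$ and $H_{27}DI(4)$ contain no nonzero primitive, so $\epsilon_i=1$ for the top exponent. Thus $b_{10}$ is hit by $\beta^{v_2(q^2-1)-1}$, and $e_{26}$ is hit by $\beta^{v_2(q^4-1)-2}$. Each is one page earlier than stated there. The reason is that the integral class which transgresses is twice the generator.

## 6. Proof of Theorem D

In all three cases $B=k$, so Theorem A gives an extension $A\to H_*\Gamma\to H_*X$. By (2), it suffices to find a section which is a map of Hopf algebras over the Steenrod algebra. For $\mathcal LX$, such a section is given by the constant loops.

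**Cases 1 and 2.** In case 1 we can write $q=q_0^{p^e}$ with $q_0\equiv1\pmod{p^e}$. Let $\Gamma_0$ be the group associated with $\sigma_0=\psi^{q_0}$, and take $\sigma=\sigma_0^{p^e}$. Concatenation defines a homomorphism over $G$,
$$\Gamma_0\to\Gamma,\qquad\omega\mapsto\sigma_0^{p^e-1}\omega\cdots\sigma_0\omega\cdot\omega .$$
On $A$ it induces $[1+q_0+\dots+q_0^{p^e-1}]$. This is trivial, since the sum is divisible by $p^e$.

So the map on homology factors through $H_*\Gamma_0/\!/A$, which is $H_*X$ by Theorem A. This is the required section.

Case 2 follows from Lemma 2.2 with $e=1$. At $p=2$, the Weyl groups in $(\dagger)$ contain $-1$, so $\psi^{-q}\simeq\psi^q$.

**Case 3.** We recall the classical homology of these six groups [MT, LS]. The algebra $H_*X$ has no even primitives. It is exterior on its odd primitives and one more class $z$, with degrees as follows.

| $X$ | odd primitives | $z$ | $2m_i$ |
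|---|---|---|---|
| $G_2$ | 3, 5 | 6 | 2, 10 |
| $\mathrm{Spin}(7)$ | 3, 5, 7 | 6 | 2, 6, 10 |
| $\mathrm{Spin}(8)$ | 3, 5, 7, 7 | 6 | 2, 6, 6, 10 |
| $\mathrm{Spin}(9)$ | 3, 5, 7, 15 | 6 | 2, 6, 10, 14 |
| $F_4$ | 3, 5, 15, 23 | 6 | 2, 10, 14, 22 |
| $DI(4)$ | 7, 11, 13 | 14 | 6, 10, 26 |

If $x$ is the bottom class, then $\bar\Delta z=x\otimes x$. The class $y=\beta z$ is primitive, and $x$ is obtained from $y$ by Steenrod operations.

The inclusions $G_2\subset\mathrm{Spin}(7)\subset\mathrm{Spin}(8)\subset\mathrm{Spin}(9)\subset F_4$ are defined over $\mathbb Q$ for the split forms. So they commute with Sullivan's Adams operations. They embed $H_*G_2$ in the homology of each of these Lie groups.

*Choice of lifts.* By Lemma 3.1 and Theorem A(3), the space $V$ of odd primitives of $H_*\Gamma$ maps isomorphically onto that of $H_*X$. We use the same names for the lifts. All even primitives of $H_*\Gamma$ lie in $A$.

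Every $\lambda_i$ is divisible by 4, because $m_i+1$ is even. By Theorem C,
$$A\cap\operatorname{im}\beta=0.\tag{6}$$
Hence $\beta V=0$, and $V$ is closed under Steenrod operations.

We can lift $z$ so that $\bar\Delta z=x\otimes x$. For $DI(4)$ this is automatic by degrees. For $G_2$, the only possible extra term is $a_2\otimes a_4+a_4\otimes a_2=\bar\Delta(a_2a_4)$, which we remove as in [LS]. For the other Lie groups, take the image of the lift for $G_2$. In every case $\beta z$ is primitive, so $\beta z=y$.

*Commutators and squares.* For $v\in V$, the element $[z,v]+x[x,v]$ is an odd primitive. By the table, it is zero. Applying $\beta$ gives $[y,v]=0$.

The total Steenrod square is an algebra automorphism preserving $V$. So the elements of $V$ which commute with all of $V$ are closed under Steenrod operations. Hence $[x,v]=0$, and then $[z,v]=0$.

The remaining commutators in $V$, and the squares of homogeneous elements of $V$, are primitives of $A$ of degree $2$ modulo $4$. By Lemma 2.2 they vanish unless their degree is some $2m_i$. The table leaves three possibilities.

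- The class $y^2=\beta(yz)$ vanishes by (6).
- The class $x^2$ in the spin groups vanishes by naturality from $G_2$.
- The square of the class of degree 7 for $\mathrm{Spin}(9)$ vanishes by naturality from $\mathrm{Spin}(8)$, whose inclusion is onto in $H_7$.

Now $z^2$ is primitive. For $G_2$ and $DI(4)$ there is no primitive in its degree, by Lemma 2.2. So $z^2=0$ in all cases, by naturality.

*Steenrod operations on $z$.* Again it suffices to treat $G_2$ and $DI(4)$. Every $Sq^i_*z$ with $i>0$ is primitive. By instability, we need only consider $Sq^2_*z$ and, for $DI(4)$, also $Sq^4_*z$.

The first vanishes because the generator of $A_4$ for $G_2$, or of $A_{12}$ for $DI(4)$, is not primitive [LS].

For $DI(4)$, the map $Sq^4_*\colon A_{10}\to A_6$ is an isomorphism [LS]. The operation
$$Sq^4Sq^4=Sq^7Sq^1+Sq^6Sq^2$$
vanishes on $H^6\Gamma$, because $\beta x=0$ and $H^8\Gamma=0$. Thus $Sq^4_*z=0$.

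So $V$ and $z$ generate a sub-Hopf algebra which is closed under Steenrod operations and maps isomorphically onto $H_*X$. ∎

For odd $p$ the congruence in case 2 is sharp. If $v_p(q-1)=1$, then $\beta$ is nonzero on $H_3\Gamma$ by Theorem C, whereas it vanishes on $H_3(\mathcal LX)$.

## References

- [AG] K. Andersen, J. Grodal, The classification of 2-compact groups, *J. Amer. Math. Soc.* 22 (2009).
- [AGMV] K. Andersen, J. Grodal, J. Møller, A. Viruel, The classification of $p$-compact groups for $p$ odd, *Ann. of Math.* 167 (2008).
- [Be] D. Benson, *Classifying spaces of finite groups of tame representation type*, arXiv:2208.07913.
- [BG] D. Benson, J. Greenlees, Massey products in the homology of the loopspace of a $p$-completed classifying space: finite groups with cyclic Sylow $p$-subgroups, arXiv:2006.07160.
- [BM] C. Broto, J. Møller, Chevalley $p$-local finite groups, *Algebr. Geom. Topol.* 7 (2007).
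- [Bo] R. Bott, The space of loops on a Lie group, *Michigan Math. J.* 5 (1958).
- [Cl] A. Clark, Hopf algebras over Dedekind domains and torsion in $H$-spaces, *Pacific J. Math.* 15 (1965).
- [Fr] E. Friedlander, *Étale homotopy of simplicial schemes*, Princeton, 1982, Theorem 12.2.
- [GKR] S. Galatius, A. Kupers, O. Randal-Williams, *Cellular $E_k$-algebras*, arXiv:1805.07184.
- [GL] J. Grodal, A. Lahtinen, String topology of finite groups of Lie type, arXiv:2003.07852.
- [HH] H. Hamanaka, S. Hara, The mod 3 homology of the space of loops on the exceptional Lie groups and the adjoint action, *J. Math. Kyoto Univ.* 37 (1997).
- [Ka] R. Kane, On loop spaces without $p$ torsion, *Pacific J. Math.* 60 (1975).
- [KiK] D. Kishimoto, A. Kono, On the cohomology of free and twisted loop spaces, *J. Pure Appl. Algebra* 214 (2010).
- [Kj] S. Kaji, Mod 2 cohomology of 2-local finite groups of low rank, arXiv:0710.5926.
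- [KK1] A. Kono, K. Kozima, The mod 2 homology of the space of loops on the exceptional Lie group, *Proc. Roy. Soc. Edinburgh A* 112 (1989).
- [KK2] A. Kono, K. Kozima, The adjoint action of a Lie group on the space of loops, *J. Math. Soc. Japan* 45 (1993); The adjoint action of the Dwyer–Wilkerson $H$-space on its loop space, *J. Math. Kyoto Univ.* 35 (1995).
- [Le] R. Levi, *On finite groups and homotopy theory*, Mem. Amer. Math. Soc. 118 (1995).
- [LS] R. Levi, N. Seeliger, Loop space homology associated to the mod 2 Dickson invariants, arXiv:1001.3581.
- [MM] J. Milnor, J. Moore, On the structure of Hopf algebras, *Ann. of Math.* 81 (1965).
- [MT] M. Mimura, H. Toda, *Topology of Lie groups I, II*, Amer. Math. Soc., 1991.
- [Ta] J. Tate, Homology of Noetherian rings and local rings, *Illinois J. Math.* 1 (1957).
- [YZ] Z. Yun, X. Zhu, Integral homology of loop groups via Langlands dual groups, *Represent. Theory* 15 (2011).
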